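\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\tW}{\widetilde{\mathbf{W}}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rJ}{\mathrm{J}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\Fh}{\mathrm{F}^{\frac12}}
\newcommand{\oV}{\overline{V}}
\newcommand{\tp}{\tilde\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
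\newcommand{\ASW}{\mathcal{A}_{\mathrm{SW}}}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1:} \textit{#2}}

\title[A short justification of a Whitham-Green-Naghdi system]
{A short proof of long time well-posedness and full justification for a Whitham-Green-Naghdi system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fully dispersive Green-Naghdi system; symmetric hyperbolic systems; bathymetry}
\subjclass[2020]{Primary: 35Q35; Secondary: 76B15}

\begin{document}

\begin{abstract}
Emerald and Paulsen showed that a Whitham-Green-Naghdi system with bathymetry is well-posed at regularity $s>\frac32$ for times of order $1/\max\{\ve,\beta\}$, and that it approximates the water waves equations with an error $O(\mu^2(\ve+\beta)t)$. We give a short proof of both results. With one additional unknown, the system becomes a symmetric hyperbolic system with polynomial coefficients, projected on a fixed translation invariant subspace. The dispersion then enters only through the projection and one bilinear source term. A single energy estimate gives existence, uniqueness, continuity of the flow and convergence. Consistency is proved directly from the Euler equations, so that the only theorem we quote is the existence of the water waves solution.
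\end{abstract}

\maketitle

\section{Introduction}

This article concerns a fully dispersive model for gravity waves above an uneven bottom $b(x)$. Its unknowns are the surface elevation $\zeta(t,x)$ and a horizontal velocity $v(t,x)$, with $x\in\R$. In terms of the depth $h=1+\ve\zeta-\beta b$, the equations are
\begin{equation}\label{WGN}
\begin{cases}
\partial_t\zeta+\partial_x(hv)=0,\\
(h+\mu h\mathcal T)(\partial_tv+\ve v\partial_xv)+h\partial_x\zeta+\mu\ve h(\mathcal Q+\mathcal Q_b)=0,
\end{cases}
\end{equation}
where
\begin{align*}
h\mathcal Tf&=-\tfrac13\partial_x\Fh\big(h^3\Fh\partial_xf\big)
+\tfrac12\Big(\partial_x\Fh\big(h^2(\beta\partial_xb)f\big)-h^2(\beta\partial_xb)\Fh\partial_xf\Big)+h(\beta\partial_xb)^2f,\\
h\mathcal Q&=\tfrac23\partial_x\Fh\big(h^3(\Fh\partial_xv)^2\big),\\
h\mathcal Q_b&=h^2(\beta\partial_xb)(\Fh\partial_xv)^2+\tfrac12\partial_x\Fh\big(h^2v^2\beta\partial_x^2b\big)+hv^2(\beta\partial_x^2b)(\beta\partial_xb),
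\end{align*}
and $\rF$ is the Fourier multiplier with symbol
\begin{equation}\label{F}
F(\xi)=\frac{3(\kappa\coth\kappa-1)}{\kappa^2},\qquad \kappa=\sqrt\mu\,\xi .
\end{equation}
The numbers $\mu$, $\ve$ and $\beta$ measure the shallowness, the amplitude of the wave and the amplitude of the bottom. They range over the shallow water regime
\[
\ASW=\{(\mu,\ve,\beta):\ 0<\mu\le\mu_{\max},\ 0\le\ve\le1,\ 0\le\beta\le1\}.
\]
The choice $\rF=1$ gives the Green-Naghdi system, whereas \eqref{F} reproduces the dispersion relation of the water waves equations.

The Cauchy problem for $\rF=1$ is treated in \cite{Israwi,DI,Inci}. Fully dispersive Green-Naghdi systems appear in \cite{DIT}, where well-posedness is obtained with surface tension, and their consistency with the water waves equations is studied in \cite{Emerald,MMWW}. System \eqref{WGN} and the two theorems below are due to Emerald and Paulsen \cite{EP}, whose proof is the only one we know of. They establish three commutator estimates for $\Fh$ and a regularity theory for $(h+\mu h\mathcal T)^{-1}$. They then carry out two long energy estimates term by term, one for solutions and one for differences. Solutions are built by parabolic regularisation, the continuity of the flow comes from the Bona-Smith method \cite{BS}, and the consistency is deduced from that of a different model in \cite{MMWW}.

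Our argument starts from the observation that, in the unknown $\bW=(\zeta,v,\sqrt\mu\Fh\partial_xv)$, system \eqref{WGN} reads
\begin{equation}\label{projected}
\Pi\big(S(\bW)\partial_t\bW+A(\bW)\partial_x\bW+\bQ(\bW)\big)=0,\qquad \Pi\bW=\bW.
\end{equation}
Here $S>0$ and $A$ are symmetric matrices with polynomial entries, the term $\bQ$ loses no derivative, and $\Pi$ is an orthogonal projection commuting with all scalar Fourier multipliers. The projection drops out of energy identities, and the usual computation for symmetric hyperbolic systems applies. We do this computation once, for a difference and with a general frequency weight. It then replaces both energy estimates of \cite{EP} as well as the Bona-Smith argument. The only nonlinear estimate that involves $\rF$ is Lemma \ref{lem:B}, which follows from the monotonicity of the symbol.

Several of the ideas we use are known. For $\rF=1$, the formulation of the Green-Naghdi equations as a hyperbolic system under a constraint underlies relaxation and projection methods; see \cite{Duchene19,NPT}. The closest work is that of Duch\^ene, Duran and Msheik \cite{DDM}, who obtain systems of the form \eqref{projected} as singular limits, with local source terms and at integer regularity. Our contribution on this point is that \eqref{WGN} also has this form, with a nonlocal source term that is Lipschitz uniformly in $\mu$. The use of a weight adapted to the data goes back at least to Koch and Tzvetkov \cite{KT} and is a variant of Tao's frequency envelopes; see also \cite{CCT,ABITZ}. The construction by frequency truncation is the Friedrichs method, as in \cite[Chapter 16]{Taylor}. Finally, our consistency proof follows the classical derivation of the Green-Naghdi equations by vertical averaging \cite{SG,Lannes20}, in which we keep one more term.

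\subsection{Definitions and notations}
\begin{itemize}
\item Functions are real valued, possibly with values in vectors or matrices. The scalar product of $L^2(\R)$ is $(\cdot,\cdot)$, and $[A,B]=AB-BA$.
\item We set $\rD=-i\partial_x$, $\jb\xi=(1+\xi^2)^{1/2}$ and $\rJ=\jb\rD$. For an even weight $\lambda(\xi)\geq1$ we write $|f|_\lambda=|\lambda(\rD)f|_{L^2}$. Thus $\lambda=1$ gives the $L^2$ norm and $\lambda=\jb\xi^s$ gives the $H^s$ norm.
\item The space $\dot H^s$ carries the seminorm $|\psi|_{\dot H^s}=|\partial_x\psi|_{H^{s-1}}$.
\item The symbol $\lesssim$ hides a constant that depends on $s$ only. Constants named $c$, $C$ or $C_0$ never depend on $(\mu,\ve,\beta)\in\ASW$.
\end{itemize}

\subsection{Main results}
The initial depth will always satisfy the non-cavitation condition
\begin{equation}\label{noncav}
1+\ve\zeta_0-\beta b\ge h_0\quad\text{on }\R,\qquad\text{for some } h_0\in(0,1).
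\end{equation}

\begin{Def}
The energy space $Y^s_\mu$ is $H^s(\R)\times H^{s+\frac12}(\R)$ with the norm
\[
|(\zeta,v)|_{Y^s_\mu}^2=|\zeta|_{H^s}^2+|v|_{H^s}^2+\sqrt\mu\,\big||\rD|^{\frac12}v\big|_{H^s}^2 .
\]
\end{Def}

\begin{thm}[Well-posedness]\label{thm:WP}
Let $s>\frac32$, $h_0\in(0,1)$ and $N^\star>0$. There are $c,C>0$, depending only on $s,h_0,N^\star,\mu_{\max}$, with the following property. Let $(\mu,\ve,\beta)\in\ASW$, $b\in H^{s+2}$ and $0<\delta\le N^\star$. If $\bU_0=(\zeta_0,v_0)\in Y^s_\mu$ satisfies \eqref{noncav} and
\begin{equation}\label{size}
\ve|\bU_0|_{Y^s_\mu}+\beta|b|_{H^{s+2}}\le\delta,
\end{equation}
then \eqref{WGN} has a unique solution
\[
\bU=(\zeta,v)\in C([0,c/\delta];Y^s_\mu)\cap C^1([0,c/\delta];Y^{s-1}_\mu)
\]
with $\bU(0)=\bU_0$. It satisfies $h\ge h_0/2$ and
\begin{equation}\label{bound}
\sup_{[0,c/\delta]}\big(|\bU|_{Y^s_\mu}+|\partial_t\bU|_{Y^{s-1}_\mu}\big)\le C|\bU_0|_{Y^s_\mu}.
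\end{equation}
The map $\bU_0\mapsto\bU$ is continuous from the subset of $Y^s_\mu$ defined by \eqref{noncav} and \eqref{size} into $C([0,c/\delta];Y^s_\mu)$.
\end{thm}

\begin{remark}\label{rem:time}
Take $N^\star=2(|\bU_0|_{Y^s_\mu}+|b|_{H^{s+2}})$ and $\delta=\max\{\ve,\beta\}N^\star$, and replace $h_0$ by $h_0/2$. The hypotheses then hold in a neighbourhood of $\bU_0$. The flow is therefore defined and continuous there up to the time $T/\max\{\ve,\beta\}$, where $T=c/N^\star$. This is \cite[Theorem 1.4]{EP}. (If this value of $\delta$ is zero, every small $\delta>0$ is allowed and the solution is global.)
\end{remark}

The second result compares \eqref{WGN} with the water waves equations
\begin{equation}\label{WW}
\begin{cases}
\partial_t\zeta-\frac1\mu\mathcal G\psi=0,\\[2pt]
\partial_t\psi+\zeta+\frac\ve2(\partial_x\psi)^2-\dfrac{\mu\ve}2\,\dfrac{(\frac1\mu\mathcal G\psi+\ve\partial_x\zeta\,\partial_x\psi)^2}{1+\ve^2\mu(\partial_x\zeta)^2}=0 .
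\end{cases}
\end{equation}
Here $\mathcal G\psi=(\partial_z\Phi-\mu\ve\partial_x\zeta\,\partial_x\Phi)|_{z=\ve\zeta}$, and $\Phi$ is the finite energy solution, in the domain $-1+\beta b<z<\ve\zeta$, of
\begin{equation}\label{Laplace}
\mu\partial_x^2\Phi+\partial_z^2\Phi=0,\qquad \Phi|_{z=\ve\zeta}=\psi,\qquad(\partial_z\Phi-\mu\beta\partial_xb\,\partial_x\Phi)|_{z=-1+\beta b}=0 .
\end{equation}
The quantity to be compared with $v$ is the mean velocity
\[
\oV=\frac1h\int_{-1+\beta b}^{\ve\zeta}\partial_x\Phi\,dz .
\]
The existence theory for \eqref{WW} assumes the Rayleigh-Taylor condition
\begin{equation}\label{RT}
1+\ve(\partial_t+\ve\underline V\partial_x)\underline w\ge\mathfrak a_0>0\quad\text{at }t=0,\qquad(\underline V,\underline w)=(\partial_x\Phi,\partial_z\Phi)|_{z=\ve\zeta},
\end{equation}
in which the time derivative is computed from \eqref{WW}.

\begin{thm}[Full justification]\label{thm:J}
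For every integer $s\ge3$ there is an integer $n$ for which the following holds. Let $(\mu,\ve,\beta)\in\ASW$ and $b\in H^n$, and let $(\zeta_0,\psi_0)\in H^n\times\dot H^n$ satisfy \eqref{noncav} and \eqref{RT}. Then \eqref{WW} has a unique classical solution $(\zeta,\psi)$ with these data on $[0,\tilde T/\max\{\ve,\beta\}]$, and $\psi$ and $\bU=(\zeta,\oV)$ are continuous in time with values in $\dot H^s$ and $Y^s_\mu$. System \eqref{WGN} has a unique solution $\bU^{\mathrm{WGN}}$ on $[0,T/\max\{\ve,\beta\}]$, in the class of Theorem \ref{thm:WP}, with initial value $\bU(0)$. For $0\le\max\{\ve,\beta\}\,t\le\min\{T,\tilde T\}$ we have
\begin{equation}\label{error}
|\bU-\bU^{\mathrm{WGN}}|_{L^\infty([0,t]\times\R)}\lesssim\sup_{[0,t]}|\bU-\bU^{\mathrm{WGN}}|_{Y^{s-1}_\mu}\le C\mu^2(\ve+\beta)\,t .
\end{equation}
The positive constants $T,\tilde T,C$ depend only on $s,h_0,\mathfrak a_0,\mu_{\max}$ and an upper bound for $|\zeta_0|_{H^n}+|b|_{H^n}+\min\{|\psi_0|_{\dot H^n},|\oV(0)|_{H^n}\}$.
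\end{thm}

\begin{remark}
This is \cite[Theorem 1.6]{EP}, with two points about \eqref{WW} made precise. First, condition \eqref{RT} is not displayed there, but it is a hypothesis of the existence theorem that both proofs quote. We use it for nothing else: \eqref{error} holds for any solution of \eqref{WW} that obeys the bounds \eqref{WWbound} below. Second, we distinguish $n$ from $s$, because \eqref{WW} does not preserve $H^s\times\dot H^s$ even when $\ve=\beta=0$. The error estimate of \cite{EP} is likewise stated for sufficiently smooth data, with an unspecified index.
\end{remark}

\subsection{Outline}
Section \ref{sec:prelim} contains the weighted estimates, the bilinear estimate and the reduction to \eqref{projected}. Section \ref{sec:cons} treats the consistency and is not needed for Theorem \ref{thm:WP}. The energy estimate is proved in Section \ref{sec:energy}. Theorems \ref{thm:WP} and \ref{thm:J} are deduced from it in Sections \ref{sec:WP} and \ref{sec:J}.

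\section{Preliminary results}\label{sec:prelim}

Throughout this section $s>\frac32$.

\subsection{Classical estimates}
We need the standard product and commutator estimates, of the type found in \cite{KP}, for weights slightly more general than $\jb\xi^s$.

\begin{Def}
A weight $\omega(\xi)=\jb\xi^s\rho(|\xi|)$ is \emph{admissible} if $1\le\rho(0)\le2$, $\rho(r)$ is nondecreasing and $\rho(r)/\jb r$ is nonincreasing. We then set $\omega_-=\omega/\jb\xi$.
\end{Def}

From now on $\omega$ is admissible, and \emph{no constant depends on the choice of $\omega$}. For $\lambda\in\{\omega_-,\omega\}$ the definition gives
\begin{equation}\label{slow}
1\le\frac{\lambda(\eta)}{\lambda(\xi)}\le\Big(\frac{\jb\eta}{\jb\xi}\Big)^{s+1}\qquad\text{if }|\xi|\le|\eta| .
\end{equation}
Since $\jb\xi^{1-s}\in L^2$, we also have
\begin{equation}\label{Sob}
|f|_{L^\infty}\lesssim|\hat f|_{L^1}\lesssim|f|_{\omega_-}.
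\end{equation}

\begin{lemma}\label{lem:comm}
For $\lambda\in\{1,\omega_-,\omega\}$,
\[
|[\lambda(\rD),f]g|_{L^2}\lesssim|f|_\omega|\rJ^{-1}g|_\lambda\qquad\text{and}\qquad|fg|_\lambda\lesssim|f|_\omega|g|_\lambda .
\]
\end{lemma}

\begin{proof}
The second estimate follows from the first and \eqref{Sob}, and the first is trivial for $\lambda=1$. For the other two weights we claim that
\[
|\lambda(\xi+\eta)-\lambda(\eta)|\lesssim\big(|\xi|+\omega(\xi)\jb\eta^{1-s}\big)\frac{\lambda(\eta)}{\jb\eta}.
\]
If $|\xi|\le\jb\eta/2$, then by \eqref{slow} the quotient $\lambda(\xi+\eta)/\lambda(\eta)$ lies between the two numbers $(1\pm|\xi|/\jb\eta)^{s+1}$, which gives the first term. Otherwise \eqref{slow} bounds the left side by a multiple of $\lambda(\xi)$, and $\lambda(\xi)\le2\omega(\xi)\lambda(\eta)/\omega(\eta)$ gives the second term. Young's convolution inequality, with $G=\lambda\jb\cdot^{-1}|\hat g|$, now yields
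\[
|[\lambda(\rD),f]g|_{L^2}\lesssim|\xi\hat f|_{L^1}|G|_{L^2}+|f|_\omega|\jb\cdot^{1-s}G|_{L^1}\lesssim|f|_\omega|G|_{L^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:weight}
Let $\mathcal K\subset H^s$ be compact and let $\gamma>0$. There is an admissible weight with $\rho(r)\to\infty$ as $r\to\infty$, such that $|f|_\omega\le|f|_{H^s}+\gamma$ for all $f\in\mathcal K$.
\end{lemma}

\begin{proof}
The operators $\min\{1,\jb\rD/R\}$ have norm at most one on $H^s$ and tend strongly to zero as $R\to\infty$, hence uniformly on $\mathcal K$. Choose $R_j\ge2^j$ with $|\min\{1,\jb\rD/R_j\}f|_{H^s}\le2^{-j}\gamma$ on $\mathcal K$, and put $\rho(r)=1+\sum_{j\ge1}\min\{1,\jb r/R_j\}$.
\end{proof}

A bound in such a norm turns convergence in $L^2$ into convergence at the top regularity. Indeed, splitting the frequencies at $|\xi|=R$ gives
\begin{equation}\label{upgrade}
|f|_{H^s}\le\jb R^s|f|_{L^2}+\frac{|f|_\omega}{\rho(R)},\qquad
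|f|_{H^{s-1}}\le\jb R^{s-1}|f|_{L^2}+\frac{|f|_{\omega_-}}{\rho(R)} .
\end{equation}

\subsection{Properties of $\rF$}
Let $\rK=\sqrt\mu\,\Fh\partial_x$. This operator is skew-adjoint, and its symbol is $ik(\xi)$ with $k(\xi)=\sqrt\mu\,\xi F^{\frac12}(\xi)$. The partial fraction expansion of $\coth$ reads
\[
F(\xi)=\sum_{j\ge1}\frac6{\kappa^2+j^2\pi^2}.
\]
It shows that
\begin{equation}\label{mono}
0<F\le1,\qquad F\text{ is nonincreasing in }|\xi|,\qquad k\text{ is odd and nondecreasing},
\end{equation}
and also that
\begin{equation}\label{Fclose}
0\le1-F^{\frac12}(\xi)\le1-F(\xi)\le\mu\xi^2 .
\end{equation}
Moreover $1+k^2=3\kappa\coth\kappa-2$ and $\max\{1,|\kappa|\}\le\kappa\coth\kappa\le1+|\kappa|$, so that
\begin{equation}\label{ksize}
\tfrac12(1+\sqrt\mu|\xi|)\le1+k(\xi)^2\le3(1+\sqrt\mu|\xi|).
\end{equation}

\begin{lemma}\label{lem:B}
Let $\mathcal B(f,g)=[\rK,f]\partial_xg-\frac2{\sqrt\mu}(\rK f)(\rK g)$. For $\lambda\in\{1,\omega\}$,
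\[
|\mathcal B(f,g)|_\lambda+|\mathcal B(g,f)|_\lambda\lesssim|(f,\rK f)|_\omega\,|(g,\rK g)|_\lambda .
\]
\end{lemma}

\begin{proof}
With $\xi$ and $\eta$ the frequencies of the two arguments, the symbol of $\mathcal B$ is
\[
m(\xi,\eta)=\tfrac2{\sqrt\mu}k(\xi)k(\eta)-\big(k(\xi+\eta)-k(\eta)\big)\eta .
\]
Put $\phi=\min\{F^{\frac12}(\xi),F^{\frac12}(\eta)\}$. We claim that $|k(\xi+\eta)-k(\eta)|\le2\sqrt\mu|\xi|\phi$. Suppose first that $\eta$ and $\xi+\eta$ have the same sign, and call their moduli $r\le r'$. Then $r'-r=|\xi|$ and $r'\ge\max\{|\xi|,|\eta|\}$, so \eqref{mono} gives
\[
0\le k(r')-k(r)\le\sqrt\mu\,(r'-r)F^{\frac12}(r')\le\sqrt\mu|\xi|\phi .
\]
If the signs are opposite, then $|\xi|=|\eta|+|\xi+\eta|$, and the difference is at most $2k(|\xi|)=2\sqrt\mu|\xi|\phi$. This proves the claim. Since $F\le1$, we conclude that
\[
|m(\xi,\eta)|\le4\sqrt\mu|\xi\eta|\phi=4\min\{|k(\xi)||\eta|,\ |\xi||k(\eta)|\}.
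\]
This bound is symmetric, so it suffices to consider $\mathcal B(f,g)$. Young's inequality gives $|\mathcal B(f,g)|_{L^2}\lesssim|\xi\hat f|_{L^1}|\rK g|_{L^2}$. As $\omega(\xi+\eta)\lesssim\omega(\xi)+\omega(\eta)$ by \eqref{slow}, it also gives
\[
|\mathcal B(f,g)|_\omega\lesssim|\rK f|_\omega|\eta\hat g|_{L^1}+|\xi\hat f|_{L^1}|\rK g|_\omega .
\]
We conclude with \eqref{Sob}.
\end{proof}

\subsection{Structure of the system}
Define the Fourier multiplier $\rL$ and its adjoint by
\[
\rL(\zeta,v)=(\zeta,v,\rK v),\qquad \rL^*(g_1,g_2,g_3)=(g_1,g_2-\rK g_3).
\]
The symbol of $\rL^*\rL$ is $\operatorname{diag}(1,1+k^2)$, and $\Pi=\rL(\rL^*\rL)^{-1}\rL^*$ is the orthogonal projection of $L^2(\R)^3$ on the range of $\rL$. It has the same kernel as $\rL^*$. For every $r$ we have, using \eqref{ksize},
\begin{equation}\label{L}
\tfrac12|\bU|_{Y^r_\mu}\le|\rL\bU|_{H^r}\le2|\bU|_{Y^r_\mu},\qquad|\Pi g|_{H^r}\le|\rL^*g|_{H^r}.
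\end{equation}
For $1\le\nu\le\infty$ we put $\Pi_\nu=\mathbf 1_{\{|\rD|\le\nu\}}\Pi$, so that $\Pi_\infty=\Pi$. Each $\Pi_\nu$ is an orthogonal projection and commutes with every $\lambda(\rD)$.

Let $p=\sqrt\mu\,\beta\partial_xb$. For $\bW=(\zeta,v,\rK v)$ we define
\[
M=\begin{pmatrix}h(1+p^2)&-\frac12h^2p\\[2pt]-\frac12h^2p&\frac13h^3\end{pmatrix},\qquad
S(\bW)=\begin{pmatrix}1&0\\0&M\end{pmatrix},\qquad
A_0=\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix},
\]
\[
A(\bW)=\ve vS(\bW)+hA_0,\qquad
\bQ(\bW)=\ve S(\bW)\begin{pmatrix}0\\0\\\mathcal B(v,v)\end{pmatrix}
+\begin{pmatrix}-\beta v\,\partial_xb\\ \ve hv^2p\,\partial_xp\\-\frac\ve2h^2v^2\partial_xp\end{pmatrix},
\]
and
\[
\mathcal N(\bW)=S(\bW)\partial_t\bW+A(\bW)\partial_x\bW+\bQ(\bW).
\]
The matrices $S$ and $A$ are symmetric, and $\det M=h^4(4+p^2)/12$. Hence, when $h>0$,
\begin{equation}\label{coercive}
C_0^{-1}\le S(\bW)\le C_0,
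\end{equation}
with $C_0\ge1$ depending only on upper bounds for $h$, $1/h$ and $|p|$.

\begin{prop}\label{prop:structure}
If $\bU\in C([0,t_*];Y^s_\mu)\cap C^1([0,t_*];Y^{s-1}_\mu)$, then the left side of \eqref{WGN} equals $\rL^*\mathcal N(\rL\bU)$. In particular, $\bU$ solves \eqref{WGN} if and only if $\bW=\rL\bU$ solves \eqref{projected}.
\end{prop}

\begin{proof}
The first component of $\mathcal N(\bW)$ is $\partial_t\zeta+\ve v\partial_x\zeta+h\partial_xv-\beta v\partial_xb=\partial_t\zeta+\partial_x(hv)$. Let $a=\partial_tv+\ve v\partial_xv$. Since $\rK a=(\partial_t+\ve v\partial_x)\rK v+\ve[\rK,v]\partial_xv$, the other two components are
\[
M\begin{pmatrix}a\\\rK a\end{pmatrix}+\begin{pmatrix}h\partial_x\zeta\\0\end{pmatrix}
+\frac\ve{\sqrt\mu}(\rK v)^2\begin{pmatrix}h^2p\\-\frac23h^3\end{pmatrix}
+\ve v^2\partial_xp\begin{pmatrix}hp\\-\frac12h^2\end{pmatrix}.
\]
Apply the row $(1,-\rK)$. The first term becomes
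\[
h(1+p^2)a-\tfrac12h^2p\rK a+\tfrac12\rK(h^2pa)-\tfrac13\rK(h^3\rK a)=(h+\mu h\mathcal T)a .
\]
The second becomes $h\partial_x\zeta$, and the last two become
\[
\frac{2\ve}{3\sqrt\mu}\rK\big(h^3(\rK v)^2\big)+\frac\ve{\sqrt\mu}h^2p(\rK v)^2+\frac\ve2\rK(h^2v^2\partial_xp)+\ve hv^2p\,\partial_xp=\mu\ve h(\mathcal Q+\mathcal Q_b).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:coef}
Let $\bW,\tW$ belong to the range of $\Pi$, with $\ve|(\bW,\tW)|_\omega+\beta|\rJ^2b|_\omega\le N$, and let $S_0=\operatorname{diag}(1,1,\frac13)$. For $\lambda\in\{1,\omega\}$,
\begin{gather}
|S(\bW)-S_0|_\omega+|A(\bW)-A_0|_\omega\le CN,\label{c1}\\
|S(\bW)-S(\tW)|_\lambda+|A(\bW)-A(\tW)|_\lambda\le C\ve|\bW-\tW|_\lambda,\label{c2}\\
|\bQ(\bW)-\bQ(\tW)|_\lambda\le CN|\bW-\tW|_\lambda.\label{c3}
\end{gather}
If in addition \eqref{coercive} holds, then for $\lambda\in\{1,\omega_-\}$ and every $\bZ=\Pi_\nu\bZ$ with $|\bZ|_\lambda<\infty$,
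\begin{equation}\label{c4}
|\bZ|_\lambda\le C|\Pi_\nu S(\bW)\bZ|_\lambda .
\end{equation}
The constant $C$ depends only on $s$, $\mu_{\max}$, an upper bound for $N$ and, in \eqref{c4}, on $C_0$.
\end{lemma}

\begin{proof}
The entries of $S-S_0$ and $A-A_0$ are polynomials without constant term in $\ve\zeta,\ve v,\beta b,p$. So \eqref{c1} and \eqref{c2} follow from the product estimate of Lemma \ref{lem:comm}, as does \eqref{c3} for the term $\beta v\partial_xb$. Every other term of $\bQ$ has the form $\ve qB(v,v)$, where $q$ is a polynomial in $\ve\zeta,\beta b,p,\partial_xp$, and $B$ is either $\mathcal B$ or the ordinary product. The corresponding difference is
\[
\ve(q-\tilde q)B(v,v)+\ve\tilde q\big(B(v-\tilde v,v)+B(\tilde v,v-\tilde v)\big).
\]
Since $|q-\tilde q|_\lambda\le C\ve|\bW-\tW|_\lambda$, Lemmas \ref{lem:comm} and \ref{lem:B} bound it by $C(N^2+N)|\bW-\tW|_\lambda$.

For \eqref{c4}, let $\bZ_\lambda=\lambda(\rD)\bZ$ and $S=S(\bW)$. As $\Pi_\nu\bZ_\lambda=\bZ_\lambda$,
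\[
C_0^{-1}|\bZ|_\lambda^2\le(S\bZ_\lambda,\bZ_\lambda)=(\lambda(\rD)\Pi_\nu S\bZ,\bZ_\lambda)-([\lambda(\rD),S]\bZ,\bZ_\lambda).
\]
This settles the case $\lambda=1$. For $\lambda=\omega_-$, we use Lemma \ref{lem:comm} and \eqref{c1}, and split the frequencies at $\jb\xi=R$. Since $\omega\le2\jb\xi^{s+1}$, this gives
\[
|[\lambda(\rD),S]\bZ|_{L^2}\le C|\rJ^{-1}\bZ|_{\omega_-}\le CR^{-1}|\bZ|_{\omega_-}+2CR^{s-1}|\bZ|_{L^2}.
\]
The first term is absorbed when $R$ is large, and the case $\lambda=1$ controls the second.
\end{proof}

\section{Consistency between \eqref{WGN} and \eqref{WW}}\label{sec:cons}

In this section $\sigma=\ve+\beta$, and $(\zeta,\psi)\in C([0,t_*];H^n\times\dot H^n)$ is a solution of \eqref{WW} with
\begin{equation}\label{WWbound}
h\ge h_0/2,\qquad|\zeta|_{H^n}+|\psi|_{\dot H^n}+|b|_{H^n}\le M_0\qquad\text{on }[0,t_*].
\end{equation}
The coordinate $y=(z+1-\beta b)/h$ maps the fluid domain to the strip $\mathcal S=\R\times(0,1)$. We keep $\partial_t,\partial_x$ for derivatives at fixed $z$ and write $\tp_t,\tp_x$ for derivatives at fixed $y$. Thus
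\begin{equation}\label{chain}
\partial_y=h\partial_z,\qquad\tp_t=\partial_t+\ve y(\partial_t\zeta)\partial_z,\qquad\tp_x=\partial_x+\theta\partial_z,\qquad\theta=\beta\partial_xb+y\partial_xh .
\end{equation}

We write $g=O(\tau)$ if the following holds for each $j\in\N$: when $n$ exceeds a threshold depending only on $j$, the derivatives of $g$ in $(t,x,y)$ of order at most $j$ are bounded in $L^\infty(0,t_*;L^2(\mathcal S))$ by $C(j,h_0,\mu_{\max},M_0)\,\tau$. Functions of $(t,x)$ are regarded as constant in $y$. By Sobolev embedding, $O(\tau)O(\tau')=O(\tau\tau')$. The notation is also stable under differentiation, traces, integration in $y$ and bounded Fourier multipliers in $x$.

Let $\mathscr L_\rF(\zeta,v)$ be the left side of the second equation of \eqref{WGN}, and let $\mathscr L_1(\zeta,v)$ be the same expression with $\rF$ replaced by $1$.

\begin{prop}\label{prop:cons}
We have $(\zeta,\oV)=O(1)$, $\ \partial_t\zeta+\partial_x(h\oV)=0$ and $\mathscr L_\rF(\zeta,\oV)=O(\mu^2\sigma)$.
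\end{prop}

The proof uses the velocity $(u,w)=(\partial_x\Phi,\mu^{-1}\partial_z\Phi)$ and the stream function $\Psi=\int_{-1+\beta b}^zu\,dz'$. By \eqref{Laplace},
\begin{equation}\label{stream}
\begin{gathered}
u=\partial_z\Psi,\qquad w=-\partial_x\Psi,\qquad\mu\partial_x^2\Psi+\partial_z^2\Psi=0,\\
\Psi|_{y=0}=0,\qquad\Psi|_{y=1}=h\oV,\qquad(\partial_z\Psi-\mu\ve\partial_x\zeta\,\partial_x\Psi)|_{y=1}=\partial_x\psi .
\end{gathered}
\end{equation}
In particular $\frac1\mu\mathcal G\psi=-\partial_x(\Psi|_{y=1})$, so the first equation of \eqref{WW} is $\partial_t\zeta+\partial_x(h\oV)=0$.

\begin{lemma}\label{lem:Psi}
The functions $\zeta$, $\Psi$ and $\oV$ are $O(1)$. Moreover, for each $j$ there is $j'$ such that, at any fixed time, $|\psi|_{\dot H^j}$ is bounded in terms of $h_0$, $\mu_{\max}$ and $|(\zeta,b,\oV)|_{H^{j'}}$.
\end{lemma}

\begin{proof}
Let $\nabla^\mu=(\sqrt\mu\,\tp_x,\partial_y)$ and let $\|\cdot\|$ be the norm of $L^2(\mathcal S)$. By \eqref{stream}, for every $\varphi\in H^1(\mathcal S)$ that vanishes at $y=0$,
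\begin{equation}\label{weak}
\int_{\mathcal S}G\nabla^\mu\Psi\cdot\nabla^\mu\varphi=\int_\R\partial_x\psi\;\varphi|_{y=1},\qquad
G=\begin{pmatrix}h&-\sqrt\mu\,\theta\\-\sqrt\mu\,\theta&(1+\mu\theta^2)/h\end{pmatrix}.
\end{equation}
The matrix $G$ has bounded entries, positive diagonal and determinant one, so it is uniformly positive definite. Both $\|\varphi\|$ and $|\varphi|_{y=1}|_{L^2}$ are at most $\|\partial_y\varphi\|$. We differentiate \eqref{weak} by $\tp^\alpha=\tp_t^{\alpha_1}\tp_x^{\alpha_2}$, which is justified by difference quotients, and test with $\tp^\alpha\Psi$:
\[
\|\nabla^\mu\tp^\alpha\Psi\|\le C|\partial^\alpha\partial_x\psi|_{L^2}+C\sum_{\alpha'<\alpha}|\tp^{\alpha-\alpha'}G|_{L^\infty}\|\nabla^\mu\tp^{\alpha'}\Psi\| .
\]
Suppose that the derivatives $\partial^\alpha(\zeta,\partial_x\psi)$ with $\alpha_1\le i$ are bounded, as is the case for $i=0$. The last inequality then bounds $\tp^\alpha\Psi$, $\partial_y\tp^\alpha\Psi$ and $\tp^\alpha\Psi|_{y=1}$ for $\alpha_1\le i$. Since $\frac1\mu\mathcal G\psi=-\partial_x(\Psi|_{y=1})$, system \eqref{WW} in turn bounds $\partial^\alpha(\zeta,\partial_x\psi)$ for $\alpha_1\le i+1$. By induction these bounds hold for every $\alpha$, each at the cost of finitely many derivatives. Higher derivatives in $y$ are obtained from $\nabla^\mu\cdot G\nabla^\mu\Psi=0$, where the coefficient of $\partial_y^2\Psi$ is at least $1/h$. This proves the first assertion.

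For the second, apply the same argument with $\alpha_1=0$ to $\Psi-yh\oV\in H^1_0(\mathcal S)$, using test functions in $H^1_0(\mathcal S)$. The right side of \eqref{weak} is then replaced by $-\int_{\mathcal S}G\nabla^\mu(yh\oV)\cdot\nabla^\mu\varphi$. This bounds $\Psi$ in terms of $(\zeta,b,\oV)$, and the last identity in \eqref{stream} bounds $\partial_x\psi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cons}]
Only the estimate of $\mathscr L_\rF$ remains. We write $a=\partial_t\oV+\ve\oV\partial_x\oV$. By Lemma \ref{lem:Psi} and \eqref{chain}, we have $h-1=O(\sigma)$, and the derivatives $\partial_{t,x}$ and $\tp_{t,x}$ of an $O(1)$ function differ by $O(\sigma)$.

\step1{The averaged momentum equation.}
The second equation of \eqref{WW} is Bernoulli's law: it says that $P=-\partial_t\Phi-\frac\ve2(u^2+\mu w^2)-\zeta$ vanishes at the surface. Let $\mathcal D=\partial_t+\ve u\partial_x+\ve w\partial_z$. Since $\partial_zu=\mu\partial_xw$,
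\[
\mathcal Du+\partial_x\zeta+\partial_xP=0,\qquad\mu\mathcal Dw+\partial_zP=0 .
\]
We integrate the first identity over the depth. The field $(u,w)$ is divergence free and $\mathcal D$ is tangent to both boundaries, so
\[
\int\mathcal Du\,dz=\partial_t(h\oV)+\ve\partial_x\int u^2dz=ha+\ve\partial_x\int(u-\oV)^2dz .
\]
Next, $\int\partial_xP\,dz=\partial_x\int P\,dz+\beta\partial_xb\,P|_{y=0}$, and $P=\mu h\int_y^1\mathcal Dw\,dy'$ by the second identity. We obtain the exact equation
\begin{equation}\label{momentum}
ha+h\partial_x\zeta+\ve\partial_x\int(u-\oV)^2dz+\mu\,\mathcal I(\mathcal Dw)=0,
\end{equation}
where
\[
\mathcal I(g)=\partial_x\Big(h^2\int_0^1yg\,dy\Big)+h\beta\partial_xb\int_0^1g\,dy .
\]

\step2{Expansion of the stream function.}
Write $\Psi=yh\oV+\mu\chi$. Then $\chi$ vanishes at $y=0$ and $y=1$, and $\partial_y^2\chi=-h^2\partial_x^2\Psi=O(1)$. Hence $\chi=O(1)$. The same equation gives
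\[
-\partial_y^2\chi-\mu\tp_x^2\chi=y\,\partial_x^2\oV+O(\sigma).
\]
Take the Fourier transform in $x$ and integrate in $y$ against
\[
e(y,\xi)=\frac1{\kappa^2}\Big(y-\frac{\sinh\kappa y}{\sinh\kappa}\Big).
\]
This function solves $-\partial_y^2e+\kappa^2e=y$ and vanishes at both ends, so $0\le e\le1$ by the maximum principle. A direct integration gives $\int_0^1ye\,dy=(1-F)/(3\kappa^2)$. Therefore
\begin{equation}\label{moment}
\mu\int_0^1y\chi\,dy=\tfrac13(\rF-1)\oV+O(\mu\sigma).
\end{equation}

\step3{Conclusion.}
Since $yh=z+1-\beta b$, we have
\[
u=\oV+\mu\partial_z\chi,\qquad w=w_0-\mu\partial_x\chi,\qquad w_0=\beta\partial_xb\,\oV-yh\,\partial_x\oV .
\]
So the third term of \eqref{momentum} is $O(\mu^2\ve)$. With $\mathcal D_0=\partial_t+\ve\oV\partial_x+\ve w_0\partial_z$, we also get
\[
\mathcal Dw=\mathcal D_0w_0-\mu\tp_t\tp_x\chi+O(\mu\sigma).
\]
The identities $\mathcal D_0(yh)=-\ve yh\,\partial_x\oV$ and $\mathcal D_0\partial_x\oV=\partial_xa-\ve(\partial_x\oV)^2$ give
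\[
\mathcal D_0w_0=\big(\beta\partial_xb\;a-yh\,\partial_xa\big)+\ve\big(\beta\partial_x^2b\,\oV^2+2yh(\partial_x\oV)^2\big).
\]
The images of the two brackets under $\mathcal I$ are exactly $h\mathcal Ta$ and $h(\mathcal Q+\mathcal Q_b)$, taken with $\rF=1$ and $v=\oV$. By \eqref{moment}, equation \eqref{momentum} thus becomes
\begin{equation}\label{almost}
\mathscr L_1(\zeta,\oV)-\tfrac\mu3(\rF-1)\partial_x^2\partial_t\oV=O(\mu^2\sigma).
\end{equation}
Finally, expand $h=1+\ve\zeta-\beta b$ in $\mathscr L_\rF(\zeta,\oV)$. Apart from $-\frac\mu3\rF\partial_x^2\partial_t\oV$, every term that contains $\Fh$ carries a factor $\mu\ve$ or $\mu\beta$. By \eqref{Fclose}, replacing $\Fh$ by $1$ in such a term costs $O(\mu^2\sigma)$. Hence $\mathscr L_\rF(\zeta,\oV)$ differs from the left side of \eqref{almost} by $O(\mu^2\sigma)$.
\end{proof}

\section{Estimate on the difference of two solutions}\label{sec:energy}

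The next proposition is the only energy estimate we need for \eqref{WGN}. Since $\mathcal N(0)=0$, the a priori bound is the special case $\tW=0$.

\begin{prop}\label{prop:energy}
Let $s>\frac32$, $1\le\nu\le\infty$ and $\lambda\in\{1,\omega\}$. Let $\bW,\tW\in C([0,t_*];H^s)\cap C^1([0,t_*];H^{s-1})$ take values in the range of $\Pi_\nu$, and set
\[
\bZ=\bW-\tW,\qquad\bR=\Pi_\nu\big(\mathcal N(\bW)-\mathcal N(\tW)\big).
\]
Assume that, on $[0,t_*]$, the matrix $S(\bW)$ satisfies \eqref{coercive} and
\[
\ve|(\bW,\tW)|_\omega+\ve|(\partial_t\bW,\partial_t\tW)|_{L^\infty}+\beta|\rJ^2b|_\omega\le N .
\]
If $\lambda=\omega$, assume also that $\ve|(\partial_t\tW,\partial_x\tW)|_\omega\le N$ and $\omega(\rD)\bZ\in C([0,t_*];H^1)\cap C^1([0,t_*];L^2)$. Then
\begin{gather}
|\bZ(t)|_\lambda\le C_0e^{CNt}\Big(|\bZ(0)|_\lambda+C\int_0^t|\bR|_\lambda\,dt'\Big),\label{stab}\\
|\partial_t\bZ|_{L^2}\le C\big(|\bZ|_{H^1}+|\bR|_{L^2}\big),\label{stabt}
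\end{gather}
where $C$ depends only on $s,\mu_{\max},C_0$ and an upper bound for $N$.
\end{prop}

\begin{proof}
Write $S,A,\bQ$ for the values at $\bW$, and $\tilde S,\tilde A,\tilde\bQ$ for those at $\tW$. Then
\begin{equation}\label{eqZ}
\Pi_\nu(S\partial_t\bZ+A\partial_x\bZ)=\bG:=\bR-\Pi_\nu\big((S-\tilde S)\partial_t\tW+(A-\tilde A)\partial_x\tW+\bQ-\tilde\bQ\big).
\end{equation}
We estimate $\partial_t\tW$ and $\partial_x\tW$ in $L^\infty$ if $\lambda=1$, and in the norm $|\cdot|_\omega$ if $\lambda=\omega$. By \eqref{c2} and \eqref{c3},
\[
|\bG|_\lambda\le|\bR|_\lambda+CN|\bZ|_\lambda .
\]
Applying \eqref{c4} to $\partial_t\bZ$ and using \eqref{eqZ}, we obtain \eqref{stabt}. When $\lambda=\omega$ we obtain in the same way
\begin{equation}\label{dtZ}
|\partial_t\bZ|_{\omega_-}\le C\big(|\bZ|_\omega+|\bR|_\omega\big).
\end{equation}

Let $\bZ_\lambda=\lambda(\rD)\bZ$ and $E=(S\bZ_\lambda,\bZ_\lambda)$. Apply $\lambda(\rD)$ to \eqref{eqZ} and take the scalar product with $\bZ_\lambda$. The projection disappears because $\Pi_\nu\bZ_\lambda=\bZ_\lambda$. Since $S$ and $A$ are symmetric,
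\[
\frac{dE}{dt}=\big((\partial_tS+\partial_xA)\bZ_\lambda,\bZ_\lambda\big)
+2\big(\lambda(\rD)\bG-[\lambda(\rD),S]\partial_t\bZ-[\lambda(\rD),A]\partial_x\bZ,\ \bZ_\lambda\big).
\]
The hypotheses and \eqref{c1} give $|\partial_tS+\partial_xA|_{L^\infty}\le CN$. The commutators vanish if $\lambda=1$. If $\lambda=\omega$, then Lemma \ref{lem:comm}, \eqref{c1} and \eqref{dtZ} bound them in $L^2$ by $CN(|\bZ|_\omega+|\bR|_\omega)$. In both cases
\[
\frac{dE}{dt}\le CNE+C|\bR|_\lambda E^{\frac12},
\]
and \eqref{stab} follows from Gr\"onwall's inequality and \eqref{coercive}.
\end{proof}

\section{Long time well-posedness of \eqref{WGN}}\label{sec:WP}

\begin{proof}[Proof of Theorem \ref{thm:WP}]
By Proposition \ref{prop:structure} and \eqref{L}, it suffices to solve \eqref{projected} in $H^s$ with the datum $\bW_0=\rL\bU_0$. All constants below depend only on $s,h_0,N^\star,\mu_{\max}$. We first fix $C_0$ so that \eqref{coercive} holds whenever $\ve|\zeta-\zeta_0|_{L^\infty}\le h_0/2$.

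\step1{Choice of the weight.}
Let $\bU_0$ range over a compact set of data satisfying \eqref{noncav} and \eqref{size}, and let $0<\gamma\le\delta$. Lemma \ref{lem:weight} provides one weight $\omega$, with $\rho$ unbounded, such that for all these data
\begin{equation}\label{data}
|\bW_0|_\omega\le|\bW_0|_{H^s}+\gamma,\qquad|\rJ^2b|_\omega\le|b|_{H^{s+2}}+\gamma .
\end{equation}
In particular $\ve|\bW_0|_\omega+\beta|\rJ^2b|_\omega\le4\delta$.

\step2{Approximate solutions.}
For finite $\nu$, consider the problem
\[
\Pi_\nu\mathcal N(\bW^\nu)=0,\qquad\bW^\nu=\Pi_\nu\bW^\nu,\qquad\bW^\nu(0)=\Pi_\nu\bW_0 .
\]
On the range of $\Pi_\nu$ all our norms are equivalent, and the operator $\Pi_\nu S(\bW)$ is coercive, hence invertible, when $\inf h>0$. The problem is therefore an ordinary differential equation in this Hilbert space. Its vector field is bounded and Lipschitz on bounded sets on which $h$ has a positive lower bound.

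Take $\nu$ so large that $|\zeta^\nu(0)-\zeta_0|_{L^\infty}\le h_0/4$. As long as
\begin{equation}\label{boot}
\ve|\zeta^\nu-\zeta_0|_{L^\infty}\le h_0/2\qquad\text{and}\qquad\ve|\bW^\nu|_\omega\le9C_0\delta,
\end{equation}
Lemma \ref{lem:coef} gives
\[
|\partial_t\bW^\nu|_{\omega_-}\le C|A(\bW^\nu)\partial_x\bW^\nu+\bQ(\bW^\nu)|_{\omega_-}\le C|\bW^\nu|_\omega .
\]
In particular $\ve|\partial_t\bW^\nu|_{L^\infty}\le C\delta$. Proposition \ref{prop:energy} then applies with $\tW=0$, $\lambda=\omega$, $\bR=0$ and $N=C\delta$, and we get
\[
\ve|\zeta^\nu(t)-\zeta_0|_{L^\infty}\le h_0/4+C\delta t,\qquad|\bW^\nu(t)|_\omega\le C_0e^{C\delta t}|\bW_0|_\omega .
\]
Choose $c$ with $Cc<h_0/4$, so that also $e^{Cc}\le2$. For $t\le c/\delta$ both inequalities in \eqref{boot} are then strict. By continuity, $\bW^\nu$ exists on $I=[0,c/\delta]$, where it satisfies \eqref{boot} and
\begin{equation}\label{unif}
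|\bW^\nu|_\omega+|\partial_t\bW^\nu|_{\omega_-}\le C|\bW_0|_\omega .
\end{equation}

\step3{Existence.}
By \eqref{unif} and Lemma \ref{lem:coef}, $|\mathcal N(\bW^\nu)|_{H^{s-1}}\le C|\bW_0|_\omega$. The spectrum of $\Pi\mathcal N(\bW^\nu)$ lies in $\{|\xi|\ge\nu\}$, so
\[
|\Pi\mathcal N(\bW^\nu)|_{L^2}\le C\nu^{1-s}|\bW_0|_\omega .
\]
Apply Proposition \ref{prop:energy}, with the projection $\Pi$ and $\lambda=1$, to two approximate solutions. By \eqref{stab}, the family $\bW^\nu$ is Cauchy in $C(I;L^2)$ as $\nu\to\infty$. By \eqref{upgrade} and \eqref{unif}, it is Cauchy in $C(I;H^s)$. Then \eqref{stabt} shows that $\partial_t\bW^\nu$ is Cauchy in $C(I;L^2)$, and therefore in $C(I;H^{s-1})$, again by \eqref{upgrade} and \eqref{unif}. The limit $\bW\in C(I;H^s)\cap C^1(I;H^{s-1})$ solves \eqref{projected} with $\bW(0)=\bW_0$. It satisfies $h\ge h_0/2$ and \eqref{coercive}, and also \eqref{unif} by Fatou's lemma.

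\step4{Uniqueness and the bound.}
Let $\tW$ be another solution in the same class with the same datum. Proposition \ref{prop:energy}, with the weight $\jb\xi^s$, $\lambda=1$ and $\bR=0$, gives $\tW=\bW$. (No positivity is required of $S(\tW)$.) In particular $\bW$ does not depend on the choices made in Step 1. Letting $\gamma\to0$ in \eqref{data} and \eqref{unif} proves \eqref{bound}.

\step5{Continuity of the flow.}
A convergent sequence of data, together with its limit, is a compact set, which we use in Step 1. The corresponding solutions then satisfy \eqref{unif} with a common weight. They converge in $C(I;L^2)$ by \eqref{stab} with $\lambda=1$, and hence in $C(I;H^s)$ by \eqref{upgrade}.
\end{proof}

\begin{remark}
If $|\rL\bU|_{H^s}$ is taken as the norm, this proof uses no property of $\rF$ other than \eqref{mono}. It therefore also covers the Green-Naghdi system $\rF=1$ studied in \cite{Israwi}.
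\end{remark}

\section{Justification of \eqref{WGN} as a water waves model}\label{sec:J}

As in \cite{EP}, the solution of \eqref{WW} is supplied by the theorem of Alvarez-Samaniego and Lannes \cite{ASL}, in the version of \cite[Theorem 4.16]{WWP}. We only need the following weak form of it, in which the energy of \cite{WWP} is compared with Sobolev norms at the cost of finitely many derivatives.

\begin{thm}[\cite{ASL,WWP}]\label{thm:ASL}
For every integer $n_1\ge7$ there is an integer $n_2\geq n_1$ with the following property. Let $(\mu,\ve,\beta)\in\ASW$, assume \eqref{noncav} and \eqref{RT}, and let $|\zeta_0|_{H^{n_2}}+|\psi_0|_{\dot H^{n_2}}+|b|_{H^{n_2}}\le M_1$. Then \eqref{WW} has a unique solution in $C([0,\tilde T/\max\{\ve,\beta\}];H^{n_1}\times\dot H^{n_1})$ with data $(\zeta_0,\psi_0)$, and it satisfies \eqref{WWbound} on this interval with the index $n_1$. The positive constants $\tilde T$ and $M_0$ depend only on $n_1,M_1,h_0,\mathfrak a_0,\mu_{\max}$.
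\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:J}]
By Proposition \ref{prop:cons}, we can choose $n_1\ge s+4$ so that \eqref{WWbound}, with this index, implies that $\bU=(\zeta,\oV)$ is of class $C^1$ in time with values in $H^{s+1}\times H^{s+1}\subset Y^s_\mu$, and that
\begin{equation}\label{final}
|\bU|_{Y^s_\mu}+|\partial_t\bU|_{Y^s_\mu}\le C,\qquad|\mathscr L_\rF(\zeta,\oV)|_{H^{s-1}}\le C\mu^2(\ve+\beta).
\end{equation}
Let $n_2$ be given by Theorem \ref{thm:ASL}. By the second part of Lemma \ref{lem:Psi}, there is $n\ge n_2$ such that $|\psi_0|_{\dot H^{n_2}}$ is controlled by the quantities listed in Theorem \ref{thm:J}. Theorem \ref{thm:ASL} then provides $(\zeta,\psi)$, and \eqref{final} holds. Theorem \ref{thm:WP} and Remark \ref{rem:time} provide $\bU^{\mathrm{WGN}}$.

We apply Proposition \ref{prop:energy} at the regularity $s-1>\frac32$, with
\[
\nu=\infty,\qquad\lambda=\omega=\jb\xi^{s-1},\qquad\bW=\rL\bU^{\mathrm{WGN}},\qquad\tW=\rL\bU .
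\]
By \eqref{bound} and \eqref{final}, its hypotheses hold with $N=C\max\{\ve,\beta\}$ on the common interval of existence, where $Nt\le C$. We have $\bZ(0)=0$. Moreover, Proposition \ref{prop:structure} and \eqref{L} give
\[
|\bR|_{H^{s-1}}=|\Pi\mathcal N(\rL\bU)|_{H^{s-1}}\le|\mathscr L_\rF(\zeta,\oV)|_{H^{s-1}}\le C\mu^2(\ve+\beta).
\]
Hence $|\bZ(t)|_{H^{s-1}}\le C\mu^2(\ve+\beta)t$ by \eqref{stab}. Estimate \eqref{error} follows from \eqref{L} and Sobolev embedding.
\end{proof}

\end{document}
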